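# Taylor relaxation in the non-resistive limit of the randomly forced magnetic relaxation equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify, in two settings, the equilibria selected by the randomly forced magnetic relaxation equations (MRE) as the resistivity $\kappa$ vanishes. On a closed three-manifold whose first curl eigenfield is isolated among equilibria, and for hyper-resistivity and an open set of helical noises, the limit is almost surely a multiple of that eigenfield. Its helicity has an explicit Gamma law. The geometric hypothesis holds for an open set of metrics on every manifold with an Anosov Reeb flow, and the result extends to viscous MHD. On the flat torus $\mathbb T^d$, $d\ge2$, with ordinary resistivity and almost any mean field, all invariant measures collapse to the uniform field at the sharp rate $\sqrt\kappa$. In both settings every mode can be forced, and the limit is the energy minimizer predicted by Taylor's hypothesis.

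## 1. Introduction

### 1.1. Taylor's relaxation hypothesis

Taylor [Tay] proposed that a weakly resistive plasma loses all ideal invariants except its fluxes and its total helicity, and then settles in the state of least energy compatible with them. At zero flux, this state is a first eigenfield of the curl operator [Wol], [AK]. Conservation of helicity in the ideal limit was proved by Faraco and Lindberg [FL]. This paper concerns the other half of the hypothesis: that the dynamics reaches the minimizer.

We consider the system
$$
\begin{aligned}
\partial_tB+u\cdot\nabla B-B\cdot\nabla u&=-\kappa(-\Delta)^\alpha B+\sqrt\kappa\,\partial_t\zeta,\\
(-\Delta)^\gamma u&=\Pi(B\cdot\nabla B),\\
\nabla\cdot u=\nabla\cdot B&=0 .
\end{aligned}\tag{1.1}
$$
Here $\Pi$ is the orthogonal projection onto the space $H$ of solenoidal $L^2$ fields of zero flux. The force $\zeta=\sum_jb_je_j\beta_j(t)$ is built from an orthonormal basis $\{e_j\}$ of $H$ and independent Brownian motions $\beta_j$, and $\mathsf C_0=\sum_jb_j^2<\infty$. For $\kappa=0$, (1.1) is Moffatt's MRE [Mof], [BFV]. Hyper-resistivity, $\alpha>1$, is a common model for the small-scale processes behind Taylor relaxation, cf. [Boo].

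Abe, Jeong, Pasqualotto and Sato [AJPS] studied (1.1) on $\mathbb T^d$ at zero mean by Kuksin's fluctuation-dissipation method [Kuk], [KS]. They proved that the limit points $\mu_0$ of the invariant measures are carried by magnetohydrostatic (MHS) equilibria,
$$\Pi(B\cdot\nabla B)=0.\tag{1.2}$$
For $d=2$, $\alpha=1$ and non-degenerate noise, they showed that $\mu_0$ charges no compact set of finite Hausdorff dimension. For $d=3$, they left open whether the equilibria with finitely many modes have full, zero, or intermediate mass. Their method does not identify $\mu_0$.

### 1.2. The statement of the main results

#### 1.2.1. Relaxation to the Taylor state

Let $M$ be a closed connected oriented Riemannian three-manifold, and let $H$ be the $L^2$-closure of the curls of smooth fields. On $H$ we have $-\Delta=\operatorname{curl}^2$. We choose the basis so that $\operatorname{curl}e_j=\tau_je_j$, where $\tau_1\le\tau_2$ are the two smallest positive eigenvalues, counted with multiplicity. The helicity and its injection rate are
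$$\mathscr H(B)=(\operatorname{curl}^{-1}B,B),\qquad \mathcal C=\sum_j\frac{b_j^2}{\tau_j}.$$
If $\tau_1<\tau_2$, the energy minimizers with prescribed positive helicity are the non-zero multiples of $e_1$. These are the *Taylor states*. For an integer $\ell\ge1$, we consider the following condition.

**(I$_\ell$)** $\tau_1<\tau_2$, and every solution $B\in H\cap C^\ell$ of (1.2) that is sufficiently close to $e_1$ in $C^\ell$ is a multiple of $e_1$.

**Theorem 1.1** (Taylor relaxation). *Assume* (I$_\ell$), *$\alpha>\ell+3/2$ and $\gamma>3/2$. Any family $\{\mu_\kappa\}$ of invariant measures of (1.1) is tight on $H$. Let $\mu_0$ be a limit point as $\kappa\to0$.*

*(i) If $\mathsf C_0<\tau_2\mathcal C$, then $\mu_0(\mathbb Re_1\setminus\{0\})>0$.*

*(ii) If in addition $n:=\tau_1\mathcal C/b_1^2>2$, then $\mu_0(\mathbb Re_1\setminus\{0\})=1$. Under $\mu_0$, the variable $h=\tau_1\mathscr H(B)=\|B\|^2$ has the density*
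$$\mathrm{const}\cdot h^{\frac n2-1}\exp\left(-\tau_1^{2\alpha}h/b_1^2\right),\qquad h>0.\tag{1.3}$$

**Theorem 1.2** (Examples). *If $M$ carries an Anosov Reeb flow, then* (I$_1$) *holds for a non-empty $C^\infty$-open set of metrics. For these metrics, Theorem 1.1 applies to every $\alpha>5/2$.*

Such manifolds include the unit tangent bundles of hyperbolic surfaces and orbifolds, and many hyperbolic three-manifolds [FoH].

The conclusion survives the addition of inertia. Consider the viscous MHD system
$$
\begin{aligned}
\partial_tu+u\cdot\nabla u+\nabla p&=B\cdot\nabla B+\Delta u,\\
\partial_tB+u\cdot\nabla B-B\cdot\nabla u&=-\kappa(-\Delta)^\alpha B+\sqrt\kappa\,\partial_t\zeta,\qquad \nabla\cdot u=\nabla\cdot B=0 .
\end{aligned}\tag{1.4}
$$
Uniqueness is unknown for (1.4), so we use its Galerkin truncations to $e_1,\dots,e_N$.

**Theorem 1.3** (Viscous MHD). *Assume $H^1(M;\mathbb R)=0$,* (I$_\ell$) *and $\alpha>\ell+3/2$. Let $\mu_{\kappa,N}$ be the law of $B$ under any invariant measure of the truncated system. Then (i) and (ii) of Theorem 1.1 hold for every limit point of $\mu_{\kappa,N}$ as $\kappa\to0$ and $N\to\infty$.*

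By a diagonal argument, this covers the stationary solutions of (1.4) obtained by first letting $N\to\infty$, as in [FG]. Unit tangent bundles of hyperbolic triangle orbifolds satisfy the topological assumption.

**Remarks 1.4.** (i) The two conditions on the noise define an open subset of $\ell^2$. It contains the sequence $b_1=1$, $b_2^2=2\tau_2/\tau_1$, $b_j=0$ for $j\ge3$, and hence sequences with no zero entry. In this example most of the power enters through $e_2$, yet no energy remains there in the limit. In particular, the infinite dimensionality proved in [AJPS] for $d=2$ fails on these three-manifolds.

(ii) The strict inequality $\mathsf C_0<\tau_2\mathcal C$ is needed. If only $e_2$ is forced, equality holds and a Gaussian measure on $\mathbb Re_2$ is invariant for every $\kappa$. The same inequality implies $b_1\ne0$.

(iii) The symmetry $(B,\zeta)\mapsto(-B,-\zeta)$ provides even invariant measures. For these, the whole family converges in case (ii), to the law of $\pm\sqrt h\,e_1$ with an independent fair sign.

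#### 1.2.2. Relaxation to a uniform field

On $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, the mean $m$ of $B$ is conserved, and the uniform field $m$ minimizes the energy on $m+H$. As in [AJPS, Appendix A], each $e_j$ is a plane wave $a\cos(k_j\cdot x)+a'\sin(k_j\cdot x)$. Almost every $m\in\mathbb R^d$ is Diophantine: for some $c,\nu>0$,
$$|m\cdot k|\ge c|k|^{-\nu},\qquad k\in\mathbb Z^d\setminus\{0\}.\tag{1.5}$$

**Theorem 1.5** (Complete relaxation at generic flux). *Let $d\ge2$, $\alpha=1$, $\gamma>d/2$, and let $m$ satisfy (1.5). Assume that $b_j\ne0$ for all $j$ and that $\sum_j|k_j|^sb_j^2<\infty$ for all $s$. Then there is a constant $C$ such that every invariant measure $\mu_\kappa$ of (1.1) on $m+H$ satisfies*
$$\int\|\nabla B\|^2\,\mu_\kappa(dB)\le C\kappa .\tag{1.6}$$
*Moreover, with independent standard Gaussian variables $g_j$,*
$$\frac{B-m}{\sqrt\kappa}\ \longrightarrow\ \sum_j\frac{b_j|k_j|^\gamma}{\sqrt2\,|m\cdot k_j|}\,g_je_j\quad\text{in law on }H\text{ as }\kappa\to0.\tag{1.7}$$

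The noise can be arbitrarily large and $m$ arbitrarily small. Thus, for $d=2$, an arbitrarily weak generic mean field turns the infinite-dimensional limit of [AJPS] into a point mass. By (1.6), Ohmic dissipation receives only a fraction $O(\kappa)$ of the injected power.

#### 1.2.3. Earlier works and open cases

Enciso, Kepplinger and Peralta-Salas [EKP] discovered that Anosov Beltrami fields with simple eigenvalue are isolated steady Euler flows. We use their argument in Theorem 1.2, where the field must also be the *first* eigenfield. Deformations of the metric along the Reeb direction were used to produce energy minimizers in [GK], [PS].

Known relaxation results include convergence to an unspecified equilibrium for Voigt-MHD [CP], stable manifolds of equilibria [CL], and small-data stability of Diophantine fields [CZZ]. Our theorems concern all statistically stationary states. Fluctuation-dissipation limits were described for linear passive scalars in [BCG], and Sznitman and Widmayer [SW] proved bounds on low-mode condensation for a stirred Galerkin model. We know of no earlier proof of exact condensation on the Taylor state under non-degenerate noise.

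Two cases remain open. The flat $\mathbb T^3$ at exactly zero mean is covered by neither theorem, since its first eigenvalue is multiple and its shear eigenfields are not isolated. We also do not know whether Theorem 1.1 holds for $\alpha=1$.

### 1.3. The outline of the proof

We show that the minimizers become *absorbing* as $\kappa\to0$, while the noise brings every other state near them with probability bounded below. Both facts are expressed through Lyapunov functions, in the manner of [Kha].

- In §2, we derive an inequality for $\mu_0$ on functions of the helicity and the excess energy.
- In §3, we observe that an equilibrium close to a Taylor state in $L^2$, but not equal to one, has very large resistive dissipation. This yields a barrier around the Taylor states and proves Theorems 1.1 and 1.3.
- In §4, we use (1.5) to write the noise as a displacement of the uniform field. A corrector, as in the perturbed test function method [PSV], removes this displacement from the energy and gives Theorem 1.5.
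- In Appendix A, we prove Theorem 1.2.

From now on, time is measured in units of $1/\kappa$. We write $\|\cdot\|$ for the $L^2$-norm, $\|B\|_s=\|(-\Delta)^{s/2}B\|$, and $S(\eta)$ for the symmetric part of $\nabla\eta$. Constants are independent of $\kappa\in(0,1]$.

## 2. The non-resistive limits

We collect the properties of $\mu_0$ used in §3, under the assumptions of Theorem 1.1. We set
$$B_j=(B,e_j),\quad \nu_j=|\tau_j|^{2\alpha},\quad V=\{B\in H:\|B\|_\alpha<\infty\},\quad \mathcal S=\{B\in V: (1.2)\text{ holds}\}.$$

### 2.1. Invariant measures

In the new time variable, (1.1) reads
$$dB=\left(\kappa^{-1}\operatorname{curl}(u\times B)-(-\Delta)^\alpha B\right)dt+d\zeta.\tag{2.1}$$

**Proposition 2.1.** *The system (2.1) is globally well-posed in $H$ and has invariant measures. Each of them satisfies*
$$\mathbb E\left(\|B\|_\alpha^2+\kappa^{-1}\|u\|_\gamma^2\right)=\frac{\mathsf C_0}2,\qquad \mathbb E\|B\|^{2p}\le C_p,\quad p\in\mathbb N.\tag{2.2}$$
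*The family $\{\mu_\kappa\}$ is tight on $H$. Every limit point has all moments on $H$, and satisfies $\int\|B\|_\alpha^2\,d\mu_0<\infty$ and $\mu_0(\mathcal S)=1$.*

*Proof.* For smooth $\eta\in H$, we have $(B\cdot\nabla B,\eta)=-\int B\cdot S(\eta)B$. Since $2\gamma-1>3/2$, the map $B\mapsto u$ is a bounded quadratic map on $H$. Since $V\subset C^1$, the nonlinearity $\operatorname{curl}(u\times B)$ is a bounded cubic map from $H$ to $V^*$. It satisfies
$$(\operatorname{curl}(u\times B),B)=-\|u\|_\gamma^2,\qquad(\operatorname{curl}(u\times B),\operatorname{curl}^{-1}B)=0.\tag{2.3}$$
After subtracting the stochastic convolution, a contraction argument in $C([0,T];H)\cap L^2(0,T;V)$ gives a unique local solution, continuous in the datum. By (2.3) and the Itô formula, it is global and
$$\mathbb E\|B(t)\|^{2p}\le e^{-ct}\|B(0)\|^{2p}+C_p .$$
The Krylov–Bogoliubov theorem and the truncation argument of [AJPS, Lemma 4.8] give invariant measures and (2.2). The remaining claims follow from (2.2), the compactness of $V\subset H$, Fatou's lemma, and the continuity of $B\mapsto u$. ∎

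### 2.2. A balance inequality

Set $\theta_j=\tau_1/\tau_j$. Then $\theta_1=1$, $\theta_j\le\tau_1/\tau_2<1$ for $j\ge2$, and $\theta_j\to0$. We define the normalized helicity, the excess energy, and its resistive dissipation by
$$h=\sum_j\theta_jB_j^2,\qquad Q=\|B\|^2-h=\sum_{j\ge2}(1-\theta_j)B_j^2,\qquad D=\sum_{j\ge2}\nu_j(1-\theta_j)B_j^2 .$$
For $B^\perp=B-B_1e_1$, we have $Q\approx\|B^\perp\|^2$ and $D\approx\|B^\perp\|_\alpha^2$. In particular, $D\ge cQ$.

The generator of the linear part of (2.1), and the associated gradient norm, are
$$\mathcal L=\sum_j\left(\tfrac12b_j^2\partial_j^2-\nu_jB_j\partial_j\right),\qquad|\nabla F|^2=\sum_jb_j^2(\partial_jF)^2 .$$
Thus $\mathcal L\varphi(F)=\varphi'(F)\mathcal LF+\frac12\varphi''(F)|\nabla F|^2$. For $F=\sum_jf_jB_j^2$, we have
$$\mathcal LF=c(F)-2\sum_j\nu_jf_jB_j^2,\qquad c(F):=\sum_jf_jb_j^2 .$$

We call $\Phi(h,Q)\in C^2(\mathbb R\times[0,\infty))$ *admissible* if its derivatives up to order two grow at most polynomially and $|\partial_h\Phi|\le C\,\partial_Q\Phi$ for some $C>0$.

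**Lemma 2.2.** *For admissible $\Phi$, and for $\varphi\in C^2(\mathbb R)$ with compactly supported derivative,*
$$\int\mathcal L\Phi\,d\mu_0\ge0,\qquad\int\mathcal L\varphi(h)\,d\mu_0=0.\tag{2.4}$$

*Proof.* Let $\mathcal L_J$ be obtained from $\mathcal L$ by deleting the first-order terms with $j>J$. The $j$-th first-order term of $\mathcal L\Phi$ is
$$-2\nu_j\left(\theta_j\partial_h\Phi+(1-\theta_j)\partial_Q\Phi\right)B_j^2 .$$
By admissibility and $\theta_j\to0$, it is non-positive for all large $j$. Hence $\mathcal L_J\Phi$ eventually decreases to $\mathcal L\Phi$.

By (2.3), the drift of $\Phi$ is $\mathcal L\Phi-2\kappa^{-1}\|u\|_\gamma^2\partial_Q\Phi$, which is at most $\mathcal L_J\Phi$ for large $J$. Stationarity gives $\int\mathcal L_J\Phi\,d\mu_\kappa\ge0$. The function $\mathcal L_J\Phi$ is continuous on $H$ with polynomial growth, so (2.2) allows us to let $\kappa\to0$. Monotone convergence in $J$ gives the inequality.

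The drift of $\varphi(h)$ is exactly $\mathcal L\varphi(h)$, and
$$|(\mathcal L-\mathcal L_J)\varphi(h)|\le2\|\varphi'\|_\infty\sup_{j>J}|\theta_j|\,\|B\|_\alpha^2 .$$
The mean of the right-hand side tends to zero as $J\to\infty$, uniformly in $\kappa$ and also under $\mu_0$. This gives the equality. ∎

### 2.3. The viscous MHD system

**Proposition 2.3.** *In the setting of Theorem 1.3, the family $\{\mu_{\kappa,N}\}$ is tight on $H$, and every limit point satisfies $\mu_0(\mathcal S)=1$ and (2.4).*

*Proof.* Let $P_N$ be the Galerkin projection. The truncated nonlinear terms conserve $h$ and $\mathcal E=\|u\|^2+\|B\|^2$. The Itô formula for powers of $\mathcal E$ gives invariant measures and the bounds
$$\mathbb E\left[(1+\mathcal E)^p\left(\|B\|_\alpha^2+\kappa^{-1}\|u\|_1^2\right)\right]\le C_p,\tag{2.5}$$
uniformly in $N$. Tightness follows, and $u\to0$ in probability. The proof of Lemma 2.2, applied to $\Phi(h,Q+\|u\|^2)$ and $\varphi(h)$, gives (2.4).

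Fix $j$, and set $u_j=(u,e_j)$ and $F_j=-\int B\cdot S(e_j)B$. For $N\ge j$,
$$\kappa\,\dot u_j=F_j-\tau_j^2u_j-(u\cdot\nabla u,e_j).$$
Since $\|P_N(S(e_j)B)\|_\alpha\le C_j\|B\|_\alpha$ and $V\subset C^1$, the drift $A_j$ of $F_j$ satisfies
$$|A_j|\le C_j\left(\kappa^{-1}\|u\|\|B\|\|B\|_\alpha+\|B\|_\alpha^2+1\right).$$
Stationarity of $\kappa u_jF_j$, the bounds (2.5), and the Cauchy–Schwarz inequality yield
$$\mathbb EF_j^2=\mathbb E\left[F_j\left(\tau_j^2u_j+(u\cdot\nabla u,e_j)\right)\right]-\kappa\,\mathbb E[u_jA_j]\le C_j\sqrt\kappa .$$
Since $F_j$ is continuous on $H$, it vanishes $\mu_0$-almost surely, for every $j$. Also $\mu_0(V)=1$ by (2.5). ∎

## 3. Condensation on the Taylor states

We prove Theorems 1.1 and 1.3 together, using only $\mu_0(\mathcal S)=1$ and (2.4). We work with the quadratic forms
$$G_s=h-sQ=B_1^2+\sum_{j\ge2}\left(\theta_j-s(1-\theta_j)\right)B_j^2,\qquad s>0 .$$

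### 3.1. The dissipation of nearby equilibria

**Proposition 3.1.** *There exist $c,\sigma>0$ such that*
$$D\ge c\,|B_1|^{2+2\sigma}Q^{-\sigma}\qquad\text{for all }B\in\mathcal S\text{ with }Q>0.\tag{3.1}$$

*Proof.* We may assume $B_1\neq0$. Then $B/B_1$ solves (1.2) and is not a multiple of $e_1$. By (I$_\ell$), $\|B^\perp\|_{C^\ell}\ge c|B_1|$. Choose $\vartheta<1$ with $\vartheta\alpha>\ell+3/2$. The Sobolev and interpolation inequalities give $B_1^2\le CQ^{1-\vartheta}D^\vartheta$. This is (3.1) with $\sigma=1/\vartheta-1$. ∎

### 3.2. A global Lyapunov function

**Lemma 3.2.** *Assume $\mathsf C_0<\tau_2\mathcal C$. There exist $s_1,\eta,K,c>0$ such that $\Gamma=G_{s_1}-\eta Q^2$ satisfies, on $V$,*
$$\Gamma\le B_1^2-\eta Q^2,\qquad\mathcal L\Gamma\ge-2\nu_1B_1^2+cD,\qquad\mathcal Le^{K\Gamma}>0.\tag{3.2}$$

*Proof.* Set $s_*=\tau_1/(\tau_2-\tau_1)$. Then $\theta_j\le s_*(1-\theta_j)$ for $j\ge2$, and
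$$c(G_{s_*})=(1+s_*)\tau_1\mathcal C-s_*\mathsf C_0=s_*(\tau_2\mathcal C-\mathsf C_0)>0 .$$
Choose $s_1>s_*$ with $c_1=c(G_{s_1})>0$. Then $G_{s_1}\le B_1^2$ and
$$\mathcal LG_{s_1}\ge c_1-2\nu_1B_1^2+2(s_1-s_*)D .$$
Since $|\nabla Q|^2\le CQ$, we have
$$\mathcal LQ^2\le Q(C-4D).\tag{3.3}$$
The right-hand side is bounded above because $D\ge cQ$. For small $\eta$, we obtain
$$\mathcal L\Gamma\ge\tfrac12c_1-2\nu_1B_1^2+2(s_1-s_*)D .$$
Finally, $|\nabla\Gamma|^2\ge4b_1^2B_1^2$. With $K=\nu_1/b_1^2$,
$$\mathcal Le^{K\Gamma}=Ke^{K\Gamma}\left(\mathcal L\Gamma+\tfrac K2|\nabla\Gamma|^2\right)\ge\tfrac12c_1Ke^{K\Gamma}.\qquad∎$$

*Proof of part (i) of Theorems 1.1 and 1.3.* If $\Gamma\ge L>0$, then $B_1^2\ge L$ and $Q\le(\eta L)^{-1/2}B_1^2$. If also $B\in\mathcal S$ and $Q>0$, then (3.1) gives $D\ge c(\eta L)^{\sigma/2}B_1^2$. We fix $L$ so large that $\mathcal L\Gamma>0$ at all such points.

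Let $\varphi\in C^2(\mathbb R)$ be convex, equal to $e^{Kx}$ for $x\le L$, and affine for large $x$. Then $\mathcal L\varphi(\Gamma)>0$ on $\mathcal S\setminus\{Q=0,\ \Gamma>L\}$. On the other hand, $-\varphi(\Gamma)$ is admissible, so $\int\mathcal L\varphi(\Gamma)\,d\mu_0\le0$. Hence $\mu_0$ charges the set $\{Q=0,\ \Gamma>L\}$, which lies in $\mathbb Re_1\setminus\{0\}$. ∎

### 3.3. A barrier around the Taylor states

We now assume also $n>2$, that is, $c(h)>2b_1^2$. Fix small $s\in(0,s_1)$ and $a>0$ such that $G=G_s$ satisfies
$$c(G)>2(1+a)b_1^2.\tag{3.4}$$
On $\{G>0\}$, we set
$$W_\varepsilon=Q^2w(G)+\varepsilon G^{-a},\qquad w(G)=G^{-2}+G^{-2-2/\sigma},\qquad0<\varepsilon\le1 .$$
The second term of $W_\varepsilon$ excludes a neighborhood of $B=0$, where (3.1) degenerates.

**Lemma 3.3.** *There exist $\delta,C>0$, independent of $\varepsilon$, such that*
$$\mathcal LW_\varepsilon\le-wQD+C\varepsilon\qquad\text{on }\mathcal S\cap\{G>0,\ W_\varepsilon\le\delta\}.\tag{3.5}$$

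*Proof.* On this set,
$$Q\le\sqrt\delta\,\min\{G,G^{1+1/\sigma}\},\qquad|B_1^2-G|\le CQ\le C\sqrt\delta\,G .$$
For small $\delta$, (3.1) therefore gives
$$D\ge c\,\delta^{-\sigma/2}(1+G)\qquad\text{if }Q>0.\tag{3.6}$$
Only finitely many coefficients of the quadratic form $G$ are positive. Hence
$$\mathcal LG\ge c(G)-2\nu_1B_1^2-CQ\ge c(G)-CG,\qquad|\nabla G|^2\le\left(4b_1^2+C\sqrt\delta\right)G.\tag{3.7}$$

Since $w'<0$, $|w'|\le Cw/G$ and $|w''|\le Cw/G^2$, we get $\mathcal Lw\le Cw(1+1/G)$. Moreover,
$$|\nabla Q^2|\,|\nabla w|\le CwQ\sqrt{Q/G}\le CwQ .$$
The product rule and (3.3) give
$$\mathcal L(Q^2w)\le wQ\left(C(1+G)-4D\right).$$
By (3.6), this is at most $-wQD$ for small $\delta$.

Next, (3.7) gives
$$\mathcal LG^{-a}\le aG^{-a-1}\left(-c(G)+2(1+a)b_1^2+C\sqrt\delta+CG\right).$$
By (3.4), for small $\delta$ the right-hand side is negative near $G=0$. It is therefore bounded above on $G>0$. ∎

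### 3.4. The law of helicity

*Proof of part (ii) of Theorems 1.1 and 1.3.* We glue the functions of Lemmas 3.2 and 3.3. If $\Gamma\ge L\ge1$, then $G\ge L+\eta Q^2$, and so $W_\varepsilon\le2/(\eta L)+L^{-a}$. We fix $L$ so large that
$$W_\varepsilon\le\delta/4\quad\text{on }\{\Gamma\ge L\}.\tag{3.8}$$
Choose a non-increasing $C^2$ function $\varphi:\mathbb R\to[\delta/2,3\delta/4]$ that equals $3\delta/4-c'e^{Kx}$ for $x\le L$, with a small $c'>0$, and is constant for $x\ge L+1$. Set $\Psi=\varphi(\Gamma)$. By (3.2), $\mathcal L\Psi<0$ on $\{\Gamma<L\}$.

Let $\psi\in C^2(\mathbb R)$ be convex, with $\psi(x)=0$ for $x\le-\delta/8$ and $\psi(x)=x$ for $x\ge\delta/8$. We define a smoothed minimum of $\Psi$ and $W_\varepsilon$ by
$$\Phi_\varepsilon=\Psi-\psi(\Psi-W_\varepsilon),\qquad\chi=\psi'(\Psi-W_\varepsilon)\in[0,1],$$
with $\Phi_\varepsilon=\Psi$ and $\chi=0$ on $\{G\le0\}$. Since $W_\varepsilon\to\infty$ as $G\to0^+$, the function $\Phi_\varepsilon$ is $C^2$.

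It is also admissible. Indeed, $|\partial_h\Psi|\le s_1^{-1}\partial_Q\Psi$ and $|\partial_hW_\varepsilon|\le s^{-1}\partial_QW_\varepsilon$, and the derivatives of $W_\varepsilon$ are bounded on $\{W_\varepsilon\le\delta\}$. By the convexity of $\psi$,
$$\mathcal L\Phi_\varepsilon\le(1-\chi)\mathcal L\Psi+\chi\,\mathcal LW_\varepsilon .$$
Where $\chi>0$, we have $W_\varepsilon\le\delta$ and (3.5) applies. Where $\Gamma\ge L$, we have $\chi=1$ by (3.8). Hence $\mathcal L\Phi_\varepsilon\le-g+C\varepsilon$ on $\mathcal S$, where
$$g=\begin{cases}-\mathcal L\Psi,&G\le0,\\ \min\{-\mathcal L\Psi,\ wQD\},&G>0,\ \Gamma<L,\\ wQD,&\Gamma\ge L.\end{cases}$$
The function $g$ is non-negative and independent of $\varepsilon$. By (2.4), $\int g\,d\mu_0\le C\varepsilon$, so $g=0$ almost surely. Now $g$ vanishes only where $G>0$ and $Q=0$. This proves $\mu_0(\mathbb Re_1\setminus\{0\})=1$.

On this set $h=B_1^2$, and the equality in (2.4) becomes
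$$\int\left[(\tau_1\mathcal C-2\nu_1h)\,\varphi'(h)+2b_1^2h\,\varphi''(h)\right]d\mu_0=0 .$$
Here $\varphi'$ can be any element of $C_c^\infty(0,\infty)$. Thus the law $\varrho$ of $h$ solves $(2b_1^2h\varrho)'=(\tau_1\mathcal C-2\nu_1h)\varrho$ in distributions on $(0,\infty)$. Its only probability solution is (1.3). ∎

## 4. Collapse to the uniform field

We prove Theorem 1.5. We write $B=m+f$ and $T_uB=B\cdot\nabla u-u\cdot\nabla B$, so that
$$df=\left(\kappa^{-1}(m\cdot\nabla u+T_uf)+\Delta f\right)dt+d\zeta,\qquad(-\Delta)^\gamma u=m\cdot\nabla f+\Pi\nabla\cdot(f\otimes f).\tag{4.1}$$
In this section, $Q=\|f\|^2$ and $D=\|\nabla f\|^2$. They satisfy $Q\le D$ and
$$dQ=\left(\mathsf C_0-2D-2\kappa^{-1}\|u\|_\gamma^2\right)dt+2\sum_jb_j(f,e_j)\,d\beta_j.\tag{4.2}$$

For $m=0$, [AJPS, Theorem 3.8 and Lemmas 4.8, 5.1] give the following facts. Solutions are global and unique, lie in $C_tL^2\cap L^2_tH^1$, and have drift in $L^2_tH^{-1}$. Invariant measures exist. They satisfy $\mathbb ED\le\mathsf C_0/2$, and all moments of $Q$ are bounded uniformly in $\kappa$.

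These proofs apply to any $m$. One adds the constant $m$ to the shift in their perturbed system (2.30), whose energy estimate involves only the $L^2$-norms of the shift and of its gradient. Since $\mathbb ED\le\mathsf C_0/2$, we may assume that $\kappa$ is small.

### 4.1. States of large energy

**Lemma 4.1.** *For every $\delta>0$, invariant measures satisfy*
$$\mathbb E\left[D1_{\{Q\ge2\delta\}}\right]\le C_\delta\,\mathbb P(\delta\le Q\le2\delta).\tag{4.3}$$

*Proof.* The set $\mathcal K=\{Q\ge2\delta,\ D\le\mathsf C_0\}$ is compact in $H$ and does not contain $0$. Since no $b_j$ vanishes, $\Sigma:=\sum_jb_j^2(f,e_j)^2\ge\Sigma_0>0$ on $\mathcal K$.

Choose a non-negative $C^1$ function $\varphi$ with the following properties. It vanishes on $[0,\delta]$, equals $\exp(-\mathsf C_0x/(2\Sigma_0))$ on $[2\delta,2\delta+\mathsf C_0]$, is non-increasing on $[2\delta,\infty)$, and is a positive constant for large $x$. Applying the Itô formula to a primitive of $\varphi$ gives
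$$\mathbb E\left[\varphi(Q)(\mathsf C_0-2D)+2\varphi'(Q)\Sigma\right]\ge0 .$$
On $\mathcal K$, we have $2\varphi'\Sigma\le-\mathsf C_0\varphi$. On the rest of $\{Q\ge2\delta\}$, we have $D>\mathsf C_0$ and $\varphi'\le0$. So the integrand is at most $-\varphi(Q)D\le-cD$ on $\{Q\ge2\delta\}$. It is bounded above on $\{\delta\le Q\le2\delta\}$ and vanishes on $\{Q\le\delta\}$. ∎

### 4.2. The linearized displacement

Let $f(t)$ be a stationary solution. Set $a_j=(m\cdot k_j)^2|k_j|^{-2\gamma}\le|m|^2$. Let $y_j$ be independent stationary solutions of
$$dy_j=-\kappa^{-1}a_jy_j\,dt+(a_j/\kappa)^{1/2}d\beta_j ,$$
with initial values independent of $f(0)$. Each $y_j(t)$ is centered Gaussian with variance $1/2$. We define
$$z=\sqrt\kappa\sum_jb_ja_j^{-1/2}y_je_j,\qquad Z=(m\cdot\nabla)^{-1}z,\qquad U=(-\Delta)^{-\gamma}m\cdot\nabla z .$$
These fields are smooth by (1.5) and the decay of $b_j$. With $\xi=(m\cdot\nabla)^{-1}\zeta$,
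$$dz=\kappa^{-1}m\cdot\nabla U\,dt+d\zeta,\qquad dZ=\kappa^{-1}U\,dt+d\xi.\tag{4.4}$$
The remainders $r=f-z$ and $v=u-U$ solve equations without a noise term:
$$\partial_tr=\kappa^{-1}(m\cdot\nabla v+T_uf)+\Delta f,\qquad(-\Delta)^\gamma v=m\cdot\nabla r+\Pi\nabla\cdot(f\otimes f).\tag{4.5}$$
Set $\omega=\kappa^{-1/2}\|v\|_\gamma$ and $s=\nu+2\gamma$. Since $2\gamma-1>d/2$, the second equation and (1.5) give
$$\|r\|_{-s}\le C\|m\cdot\nabla r\|_{-2\gamma}\le C(\sqrt\kappa\,\omega+Q).\tag{4.6}$$

We fix an integer $l\ge s+1$ and define $X$ by
$$\sqrt\kappa X=\|Z\|_{C^l}+\|z\|_{C^l}+\|U\|_{C^l}.$$
Then $X\le\sum_j\rho_j|y_j|$, where the numbers $\rho_j>0$ decay faster than any power of $|k_j|$. Since $\gamma>d/2$, we can fix $q\in(d,\infty)$ with $H^\gamma\subset W^{1,q}$. Let $\theta=d/q<1$, take an integer $p\ge1/(1-\theta)$, and set
$$Y=\sum_j\rho_j(1+y_j^{2p}),\qquad R=\kappa\sum_j\frac{\rho_j}{a_j}(1+y_j^{2p}).$$
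Hölder's inequality gives $1+X^{2p}\le CY$. Therefore $\kappa X^2\le C\kappa Y\le CR$.

The letter $\mathcal M$ will denote any non-negative function of $(y_j)$ whose moments are all bounded uniformly in $\kappa$. It may change from line to line. The Itô formula gives $dR=A_R\,dt+\sum_jR_j\,d\beta_j$, with
$$A_R\le C-Y,\qquad|A_R|\le\mathcal M,\qquad R\le\kappa\mathcal M,\qquad\sum_j|R_j|\le\sqrt\kappa\,\mathcal M.\tag{4.7}$$
In particular, the drift of $R^2$ is bounded in absolute value by $\kappa\mathcal M$.

### 4.3. The modified energy

Set $\mathcal N(r,\eta)=\int r\cdot S(\eta)r\,dx$, which equals $(r,T_\eta r)$ for solenoidal $\eta$. For a large constant $\Lambda$, we define
$$W=(1+\Lambda R)\|r\|^2-2\mathcal N(r,Z)+R^2 .$$
Since $2|\mathcal N(r,Z)|\le C\sqrt R\,\|r\|^2$, we have for large $\Lambda$
$$W\ge\tfrac12\|r\|^2+R^2.\tag{4.8}$$

**Lemma 4.2.** *There exist $\Lambda,\delta_0>0$ such that, for small $\kappa$, the drift $A_W$ of $W$ satisfies*
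$$A_W\le-(\omega^2+D)+\kappa\mathcal M\qquad\text{on }\{W\le\delta_0\}.\tag{4.9}$$

We first compute and estimate the error terms. By the second equation of (4.5),
$$(r,m\cdot\nabla v)=-\|v\|_\gamma^2-(f,T_vf).$$
We also have
$$(r,T_uf)=(f,T_vf)-(z,T_vf)+\mathcal N(r,U)+(r,T_Uz).$$
Adding these identities, and using (4.4) for the second line below, we obtain
$$
\begin{aligned}
\frac d{dt}\|r\|^2&=2\kappa^{-1}\mathcal N(r,U)-2(\omega^2+D)+E_1,\\
-2\,d\mathcal N(r,Z)&=\left(-2\kappa^{-1}\mathcal N(r,U)+E_2\right)dt-2\mathcal N(r,d\xi),
\end{aligned}\tag{4.10}
$$
where
$$E_1=2\kappa^{-1}\left[(r,T_Uz)-(z,T_vf)\right]+2(\nabla z,\nabla f),\qquad E_2=-4\,(S(Z)r,\partial_tr).$$
The term $\kappa^{-1}\mathcal N(r,U)$ has size $\kappa^{-1/2}\|r\|^2$. The corrector $\mathcal N(r,Z)$ is chosen to cancel it.

**Proposition 4.3.** *There exist $\varepsilon_0,C_*>0$, independent of $\Lambda$, such that if $\|r\|\le1$ and $\sqrt\kappa X\le\varepsilon_0$, then*
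$$2|E_1|+|E_2|\le\tfrac12(\omega^2+D)+C_*Y\|r\|^2+\kappa\mathcal M.\tag{4.11}$$

*Proof.* We repeatedly use $Q\le2\|r\|^2+C\kappa X^2$ and $\|\nabla r\|^2\le2D+C\kappa X^2$. By (4.6) and integration by parts,
$$
\begin{aligned}
\kappa^{-1}|(r,T_Uz)|&\le CX^2(\sqrt\kappa\,\omega+Q),\\
\kappa^{-1}|(z,T_vf)|&\le CX\omega\sqrt Q,\\
|(\nabla z,\nabla f)|&\le C\sqrt\kappa X\sqrt D.
\end{aligned}
$$

For $E_2$, write $S=S(Z)$ and
$$\partial_tr=\kappa^{-1}\left(m\cdot\nabla v+T_vz+T_Uz+T_Ur+T_vr\right)+\Delta f .$$
For a solenoidal field $\eta$,
$$(Sr,T_\eta r)=(Sr,r\cdot\nabla\eta)+\tfrac12\int r\cdot(\eta\cdot\nabla S)r\,dx .$$
We also use $\|v\|_{W^{1,q}}+\|v\|_{L^\infty}\le C\sqrt\kappa\,\omega$ and the Gagliardo–Nirenberg inequality
$$\|r\|_{L^{2q/(q-1)}}^2\le C\|r\|^{2-\theta}\|\nabla r\|^\theta .$$
These give
$$
\begin{aligned}
\kappa^{-1}|(Sr,m\cdot\nabla v+T_vz)|&\le CX\omega\|r\|,\\
\kappa^{-1}|(Sr,T_Uz)|&\le C\sqrt\kappa X^3\|r\|,\\
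\kappa^{-1}|(Sr,T_Ur)|&\le CX^2\|r\|^2,\\
\kappa^{-1}|(Sr,T_vr)|&\le CX\omega\|r\|^{2-\theta}\|\nabla r\|^\theta,\\
|(Sr,\Delta f)|&\le C\varepsilon_0\|\nabla r\|\sqrt D .
\end{aligned}
$$

By Young's inequality, for any $\varepsilon>0$ the fourth line is at most
$$\varepsilon\left(\omega^2+\|\nabla r\|^2\right)+C_\varepsilon X^{\frac2{1-\theta}}\|r\|^{\frac{4-2\theta}{1-\theta}}\le\varepsilon\left(\omega^2+\|\nabla r\|^2\right)+C_\varepsilon Y\|r\|^2 .$$
The fifth line is at most $C\varepsilon_0D+\kappa\mathcal M$. Each of the other six terms is at most $\varepsilon(\omega^2+D)+C_\varepsilon Y\|r\|^2+\kappa\mathcal M$. Choosing $\varepsilon$ and $\varepsilon_0$ small gives (4.11). ∎

*Proof of Lemma 4.2.* Fix $\Lambda\ge C_*$ such that (4.8) holds. For small $\delta_0$, the bound $W\le\delta_0$ implies
$$\|r\|^2\le2\delta_0\le1,\qquad\sqrt\kappa X\le\varepsilon_0,\qquad\Lambda R\le1 .$$
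By (4.10) and (4.7),
$$A_W\le-2(\omega^2+D)+2|E_1|+|E_2|+\Lambda(C-Y)\|r\|^2+2\Lambda\kappa^{-1}R\,|\mathcal N(r,U)|+\kappa\mathcal M .$$
The term containing $\mathcal N$ is at most $\sqrt\kappa\,\mathcal M\|r\|^2\le\|r\|^2+\kappa\mathcal M$. The term $-\Lambda Y\|r\|^2$ absorbs $C_*Y\|r\|^2$ in (4.11). Hence
$$A_W\le-\tfrac32(\omega^2+D)+C_\Lambda\|r\|^2+\kappa\mathcal M .$$
By interpolation and (4.6),
$$C_\Lambda\|r\|^2\le\tfrac18\|\nabla r\|^2+C\|r\|_{-s}^2\le\tfrac14D+C'\left(\kappa\omega^2+\|r\|^4\right)+\kappa\mathcal M,$$
where $C'$ does not depend on $\delta_0$. Finally, $\|r\|^4\le4\delta_0D+\kappa\mathcal M$. So (4.9) holds once $16C'\delta_0\le1$ and $2C'\kappa\le1$. ∎

### 4.4. Convergence of invariant measures

*Proof of Theorem 1.5.* Let $\overline{\mathbb P}$ be the product of $\mathbb P$ and the uniform distribution on the time interval $[0,1/\kappa]$, with expectation $\overline{\mathbb E}$. Under $\overline{\mathbb P}$, the field $m+f$ has law $\mu_\kappa$, and $(y_j)$ has its stationary law.

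Choose a concave $C^2$ function $\Phi$ with $\Phi(0)=0$, $\Phi'=1$ on $[0,\delta_0/2]$, and $\Phi'=0$ on $[\delta_0,\infty)$. Apply the Itô formula to $\Phi(W)$, localized by stopping times. The second-order term is non-positive and $\Phi$ is bounded. Thus Lemma 4.2 gives
$$\overline{\mathbb E}\left[(\omega^2+D)1_{\{W\le\delta_0/2\}}\right]\le C\kappa.\tag{4.12}$$
By (4.2) and (4.7), the drift of $QR^2$ is at most $-2DR^2+\kappa\mathcal M(1+Q)$. The uniform moment bounds give
$$\overline{\mathbb E}\left[DR^2\right]\le C\kappa.\tag{4.13}$$

We have $\|r\|^2\le2Q+CR$ and $W\le(1+\Lambda R+C\sqrt R)\|r\|^2+R^2$. So there is $\delta>0$ such that
$$\{Q\le2\delta,\ R\le\delta\}\subset\{W\le\delta_0/2\}.\tag{4.14}$$
From (4.12)–(4.14), we obtain $\overline{\mathbb E}[D1_{\{Q\le2\delta\}}]\le C\kappa$. Since $Q\le D$, this implies $\mathbb P(\delta\le Q\le2\delta)\le C\kappa$. Lemma 4.1 now gives (1.6).

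By (1.6) and (4.14), $\overline{\mathbb P}(W\le\delta_0/2)\to1$. Hence $\omega\to0$ in probability by (4.12), and $\kappa^{-1/2}Q\to0$ in probability by (1.6). It follows from (4.6) that $\kappa^{-1/2}\|r\|_{-s}\to0$ in probability. Since $\overline{\mathbb E}\|\nabla r\|^2\le C\kappa$, interpolation gives $\kappa^{-1/2}\|r\|\to0$ in probability. The field $\kappa^{-1/2}z$ has the law of the right-hand side of (1.7) for every $\kappa$. This proves (1.7). ∎

## Appendix A. Anosov Taylor states

We prove Theorem 1.2. We use three standard facts [FH]. The Anosov property is open in the $C^1$ topology. A continuous first integral of an Anosov flow is constant, because it is constant along orbits and along stable and unstable leaves. Smooth volume-preserving Anosov flows are ergodic.

### A.1. Isolation

The following argument is that of [EKP, Theorem 3], written for fields that are only $C^1$.

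**Proposition A.1.** *If $\tau_1<\tau_2$ and $e_1$ is Anosov, then* (I$_1$) *holds.*

*Proof.* Let $B\in H\cap C^1$ solve (1.2) and be $C^1$-close to $e_1$. Then $B$ is Anosov. For $J=\operatorname{curl}B$, the continuous one-form dual to $J\times B$ is closed by (1.2), and it annihilates $B$. Locally it is the differential of a $C^1$ first integral, so it is invariant under the flow. It therefore annihilates the stable and unstable bundles, and hence vanishes.

Thus $J=\phi B$ with $\phi$ continuous. Since $\nabla\cdot(\phi B)=0$, the function $\phi$ is a first integral and so is constant. This constant is an eigenvalue of curl, and it equals $(J,B)/\|B\|^2$, which is close to $\tau_1$. Hence it is $\tau_1$, and $B\in\mathbb Re_1$. ∎

### A.2. The first eigenfield

Let $\lambda$ be a contact form with Reeb field $X$. Let $g'$ be a metric on $\ker\lambda$ with area form $d\lambda$, extended by $g'(X,\cdot)=0$. We consider the metrics
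$$g_\varepsilon=\varepsilon^2\lambda\otimes\lambda+\varepsilon^{-1}g' .$$
They all have the volume form $\lambda\wedge d\lambda$, so the space $H$ and the helicity do not depend on $\varepsilon$. The one-form dual to $X$ is $\varepsilon^2\lambda$, and hence $\operatorname{curl}X=\varepsilon^2X$.

**Proposition A.2.** *If $X$ is ergodic, then for small $\varepsilon$ the number $\varepsilon^2$ is the smallest positive eigenvalue of curl for $g_\varepsilon$, and it is simple.*

*Proof.* Otherwise, there exist $\varepsilon_i\to0$ and eigenfields $B^i$, orthogonal to $X$, with eigenvalues in $(0,\varepsilon_i^2]$. Write $B^i=\phi_iX+Y_i$ with $Y_i\in\ker\lambda$, and normalize $\mathscr H(B^i)=1$. Then $\int\phi_i=0$ and
$$1\ge\varepsilon_i^{-2}\|B^i\|_{L^2(g_{\varepsilon_i})}^2=\int_M\left(\phi_i^2+\varepsilon_i^{-3}g'(Y_i,Y_i)\right)\lambda\wedge d\lambda .$$
Along a subsequence, $Y_i\to0$ and $\phi_i\rightharpoonup\phi$ in $L^2(g_1)$. The limit satisfies $\nabla\cdot(\phi X)=0$ and $\int\phi=0$, so $\phi=0$ by ergodicity. Thus $B^i\rightharpoonup0$. Since $\operatorname{curl}^{-1}$ is compact for the metric $g_1$, we get $\mathscr H(B^i)\to0$. This is a contradiction. ∎

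*Proof of Theorem 1.2.* Let $X$ be an Anosov Reeb field. By Proposition A.2, for small $\varepsilon$ the metric $g_\varepsilon$ has $\tau_1<\tau_2$ and an Anosov first eigenfield.

Identify zero-flux fields with exact two-forms. Helicity is then a fixed compact quadratic form, and the $L^2$-norm depends continuously on the metric. So the simple eigenvalue $\tau_1$ persists under small perturbations of the metric, and its eigenfield varies continuously in $L^2$. By elliptic estimates, it varies continuously in $C^1$ under $C^\infty$-small perturbations. It therefore remains Anosov, and Proposition A.1 applies. ∎
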